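\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\nx}[1]{\|#1\|_{\mathsf X}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\CL}{C_{\mathrm{LS}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{\bf Optimal bounds for nonconvex sampling with the Metropolis-adjusted Langevin algorithm,\\ from warm starts to cold starts}
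\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Metropolis-adjusted Langevin algorithm (MALA) is a standard method for sampling from smooth, possibly non-logconcave densities on $\R^d$. Mangoubi and Vishnoi bounded its mixing time in terms of the Cheeger constant $\psi$ and two constants $C_3,C_4$ that control the third and fourth derivatives of the log-density. We determine the worst-case mixing time under their conditions, as a function of all the parameters. These include $L=\log(\beta/\epsilon)$, where $\beta$ is the warmness of the start and $\epsilon$ is the accuracy. Our upper and lower bounds match up to logarithmic factors that hide no power of $L$.

For $C_3=\sqrt d$, $C_4=d$ and $L\le d$, the answer is $\min\{(dL)^{1/3},d^{1/2}\}\,\psi^{-2}L$. Their bound was $d^{2/3}\psi^{-2}$ times a power of $L$. Our upper bound needs no tail assumption and holds under a Poincar\'e inequality. Under a log-Sobolev inequality, the last factor $L$ becomes $\log(1/\epsilon)$. For these $C_3,C_4$ this gives dimension dependence $\sqrt d$ from a cold start, without convexity.

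The main technical step is a tail bound, valid at every probability level, for the energy error averaged over the velocity.
\end{abstract}

\tableofcontents

\section{Introduction}

Many tasks in statistics, machine learning and physics require samples from a high-dimensional density $\pi\propto e^{-U}$ whose potential $U$ is not convex.

\begin{problem}
Given oracles for $U$ and $\nabla U$, and an initial point whose law is at most $\beta\pi$, output a point whose law is within total variation distance $\epsilon$ of $\pi$.
\end{problem}

MALA proposes a noisy gradient step of size $\eta$ and applies a Metropolis filter. If its proposals are accepted, it needs about $\eta^{-2}$ steps per unit time of the Langevin diffusion. The difficulty is to decide how large $\eta$ may be. The initial law can put mass $\epsilon$ on any set of $\pi$-measure $\epsilon/\beta$, so the proposals must be acceptable even in regions that rare. The answer therefore depends on $L=\log(\beta/\epsilon)$. Most analyses treat $L$ as a logarithmic factor, but for the usual Gaussian initializations it is of order $d$.

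Mangoubi and Vishnoi \cite[Theorem 5.1]{MV} assume an $M$-Lipschitz gradient, exponential tails, and third- and fourth-order bounds $C_3,C_4$. They obtain mixing in $O(\eta^{-2}\psi^{-2}L)$ steps with
\begin{equation}\label{eq:MV}
\eta^{-2}\approx\max\{C_3^{2/3}d^{1/3},\ d^{2/3},\ C_4^{1/2}\}\max\{1,M\},
\end{equation}
up to logarithms and powers of $L$.

\paragraph{Our contributions.}
We show that the optimal replacement for \eqref{eq:MV} is
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(L)&=M\big(d^{1/3}+(dL)^{1/4}+L^{1/2}\big)+\Lambda_*(L),\\
\Lambda_*(L)&=\min\big\{M(d\ell)^{1/2},\ (C_3^2\ell)^{1/3},\ (MC_4\ell)^{1/3},\ C_4^{1/2}\big\},\qquad \ell=\min\{L,d\}.
\end{aligned}
\end{equation}
The higher-order constants enter through a minimum, so either or both may be infinite. With $\eta^{-2}\approx\Lambda(L)$, MALA mixes in about $\Lambda(L)\,\CP L$ steps, where $\CP\le4\psi^{-2}$ is the Poincar\'e constant (Theorem \ref{thm:main}). It also mixes in about $\Lambda(L)\,\CL\log(1/\epsilon)$ steps, where $\CL$ is the log-Sobolev constant (Theorem \ref{thm:lsi}). For each of these bounds there is a single target on which no step size does better (Theorem \ref{thm:lower}).

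\section{Previous results}

\paragraph{Scaling limits.}
For smooth product targets, Roberts and Rosenthal \cite{RR} found the scaling $\eta^{-2}\approx d^{1/3}$ at stationarity. Out of stationarity, the scaling $d^{1/2}$ appears for Gaussian, product and perturbed Gaussian targets \cite{CRR,JLM,KOS}. Formula \eqref{eq:Lambda} contains both exponents and describes the transition between them for general targets.

\paragraph{Previous results for logconcave sampling.}
Let $U$ be strongly convex with condition number $\kappa$. For polylogarithmic $L$, the worst-case mixing time is $\kappa\sqrt d$ up to logarithms \cite{Chewi,WSC}. For $L\approx d$ it is $\kappa d$ \cite{CDWY,LST20,LST}. Mixing bounds of order $d^{1/3}$ are known for Gaussian and nearly Gaussian targets \cite{Chewi,TY}. The cosine perturbation in our lower bound comes from \cite{Chewi,LST,WSC}.

\paragraph{Previous results for nonconvex sampling.}
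Chen and Gatmiry \cite{CG} obtained $M\sqrt d\,\psi^{-2}$ steps from a warm start, assuming only a Lipschitz gradient.\footnote{Theorem 1 of \cite{CG} allows $\eta^{-2}\approx M(\sqrt d+L)$. When $L$ is a power of $d$, this conflicts with Theorem \ref{thm:lower}, whose proof also covers the lazy chain. A factor equal to the moment order appears to be dropped in the H\"older step of their Lemma 3. For polylogarithmic $L$, only logarithmic factors are affected.} Chen, Gatmiry and Jiang \cite{CGJ} lowered the exponent to $3/7$ for Hessians that are Lipschitz in Frobenius norm. Qin \cite{Qin} bounds the $L^p(\pi)$ norm of the rejection probability by $O(M\eta^2\sqrt{p(d+p)})$. For $L\le d$, that estimate accounts for the first entry of $\Lambda_*$ in our upper bound. Table \ref{table} compares these results.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $L=O(1)$ & $L\le d$ & $L=d$\\ \hline
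\cite{MV} & $d^{2/3}$ & $d^{2/3}\,\mathrm{poly}(L)$ & --\\
\cite{CG,Qin} (Lipschitz gradient only) & $d^{1/2}$ & $(dL)^{1/2}$ & $d$\\
\cite{CGJ} (Frobenius-Lipschitz Hessian) & $d^{3/7}$ & $d^{3/7}L$ & --\\
This paper, upper and lower bound & $d^{1/3}$ & $\min\{(dL)^{1/3},d^{1/2}\}$ & $d^{1/2}$\\ \hline
\end{tabular}
\caption{The value of $\eta^{-2}$ for MALA, up to logarithms, when $M=1$, $C_3=\sqrt d$ and $C_4=d$. The third row uses its own smoothness assumption, with constant $O(1)$.}\label{table}
\end{table}

\paragraph{Other algorithms.}
Our lower bounds concern MALA with a fixed step size and a worst-case $\beta$-warm start. They are not query lower bounds. One can avoid the effect of $L$ on the step size by randomizing the step \cite{Qin}, or reduce $\beta$ by running another algorithm first \cite{AC}. Other samplers have a smaller dimension dependence than MALA \cite{CGJ,CCLZ,Guo}.

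\section{Algorithm}

Write $h=\eta^2$, $G=\nabla U$ and $H=\nabla^2U$. The proposal kernel is $Q(x,\cdot)=N(x-\frac h2G(x),hI_d)$. The \emph{energy error} of a proposal is
\[
\cE(x,y)=\log\frac{\pi(x)Q(x,y)}{\pi(y)Q(y,x)}=\cE_1(x,y)+\cE_2(x,y),
\]
where, with $\delta=y-x$,
\begin{align}
\cE_1&=U(y)-U(x)-\tfrac12\langle G(x)+G(y),\delta\rangle=\int_0^1(\tfrac12-s)\,\delta^\top\big(H(x+s\delta)-H(x)\big)\delta\dd s,\label{eq:E1}\\
\cE_2&=\tfrac h8\big(|G(y)|^2-|G(x)|^2\big).\notag
\end{align}
It equals the change of the Hamiltonian over one leapfrog step. Both parts are antisymmetric in $(x,y)$. From the definition,
\begin{equation}\label{eq:rho}
\frac{\mathrm d(\pi Q)}{\mathrm d\pi}(x)=\int e^{-\cE(x,y)}Q(x,\mathrm dy).
\end{equation}

\begin{algorithm}[h]
\caption{MALA}\label{alg}
\begin{algorithmic}[1]
\For{$i=0,1,\dots$}
\State Draw $v\sim N(0,I_d)$ and put $y=X_i+\eta v-\frac h2G(X_i)$.
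\State Put $X_{i+1}=y$ with probability $\min\{1,e^{-\cE(X_i,y)}\}$, and $X_{i+1}=X_i$ otherwise.
\EndFor
\end{algorithmic}
\end{algorithm}

The kernel $K$ of Algorithm \ref{alg} is $\pi$-reversible. We do not make it lazy.

\section{Assumptions and notation}

\subsection{Smoothness assumptions}
We write $|\cdot|$ for the Euclidean norm and the operator norm. Let $\mathsf X$ be a matrix with unit columns $\mathsf X_1,\dots,\mathsf X_r\in\R^d$, and put $\nx u=\|\mathsf X^\top u\|_\infty\le|u|$.

\begin{assumption}\label{as:M}
$U$ is $C^2$, $e^{-U}$ is integrable, and $|H(x)|\le M$ for all $x$.
\end{assumption}

\begin{assumption}[\cite{MV}]\label{as:C}
For all $x,u,u',e\in\R^d$,
\[
|\nabla^3U(x)[u,u',e]|\le C_3\nx u\nx{u'}|e|,\qquad |\nabla^4U(x)[u,u,u,u]|\le C_4\nx u^4 .
\]
\end{assumption}
Here $C_3,C_4\in(0,\infty]$. We require $U\in C^k$ when $C_k<\infty$. An infinite constant imposes no condition.

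\subsection{Cheeger, Poincar\'e and log-Sobolev constants}
The Cheeger constant $\psi$ is the infimum, over sets $A$, of the boundary measure of $A$ divided by $\min\{\pi(A),1-\pi(A)\}$. The constants $\CP$ and $\CL$ are the best ones in
\[
\Var_\pi f\le\CP\int|\nabla f|^2\dd\pi,\qquad \Ent_\pi f\le\frac{\CL}2\int\frac{|\nabla f|^2}f\dd\pi\quad(f>0),
\]
where $\Ent_\nu f=\nu(f\log f)-\nu(f)\log\nu(f)$. One has $\CP\le4\psi^{-2}$ and $\CP\le\CL$ \cite{BGL}. The Cram\'er--Rao inequality gives $M\CP\ge1$.

\subsection{Other notation}
Throughout, $\beta\ge2$, $\epsilon\le\frac1{10}$ and $L=\log(\beta/\epsilon)$. A law $\mu_0\le\beta\pi$ is called \emph{$\beta$-warm}. The mixing time $\tau$ is the least $n$ such that $\|\mu_0K^n-\pi\|_{\mathrm{TV}}\le\epsilon$ for every $\beta$-warm $\mu_0$. The same bound then holds at all later times.

The letters $C,c$ denote positive universal constants that may change from line to line. The Laplacian is $\Delta$, the $L^p(\pi)$ norm is $\|\cdot\|_p$, and $\E_v$ averages over $v\sim N(0,I_d)$. Each theorem specifies a condition number $\kappa$, and we put
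\[
\Xi=\log\big(4(r+d)\kappa L\big).
\]
The notations $\tilde O$ and $\tilde\Theta$ hide only powers of $\Xi$.

\section{Main results}

\subsection{Main theorems for sampling}

\begin{theorem}[sampling]\label{thm:main}
Let $U$ satisfy Assumptions \ref{as:M} and \ref{as:C}, and let $\kappa=M\CP<\infty$. If $\eta^2\le(C\Xi)^{-C}/\Lambda(L)$, then
\[
\tau\le C\eta^{-2}\CP\log\frac\beta\epsilon\le4C\eta^{-2}\psi^{-2}\log\frac\beta\epsilon .
\]
\end{theorem}

For $M=1$ and $L\le d$ we have $\Lambda(L)\le3\sqrt d+\min\{C_3^{2/3}d^{1/3},C_4^{1/2}\}$. Up to logarithms, the step size allowed for an $e^d$-warm start is therefore at least as large as the one that \eqref{eq:MV} allows for a constant-warm start.

\begin{theorem}[sampling under a log-Sobolev inequality]\label{thm:lsi}
Let $U$ satisfy Assumptions \ref{as:M} and \ref{as:C}, and let $\kappa=M\CL<\infty$. If $\eta^2\le(C\Xi)^{-C}/\Lambda(L)$, then
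\[
\tau\le C\eta^{-2}\CL\,\log L\,\log\frac1\epsilon .
\]
\end{theorem}

\begin{theorem}[lower bounds]\label{thm:lower}
Let $d\ge4$, $L\ge7$, $\kappa\ge C$, $M>0$, $C_3\in[M^{3/2},\infty]$ and $C_4\in[M^2,\infty]$. For each statement below, there is a smooth potential that satisfies it and satisfies Assumptions \ref{as:M} and \ref{as:C} with $\mathsf X=I_d$.
\begin{enumerate}
\item[(i)] $M\psi^{-2}\le\kappa$, and $\tau\ge(C\Xi)^{-C}\frac\kappa M\Lambda(L)\log\frac\beta\epsilon$ for every $\eta>0$.
\item[(ii)] $M\CL\le\kappa$, and $\tau\ge(C\Xi)^{-C}\frac\kappa M\Lambda(L)\log\frac1\epsilon$ for every $\eta>0$.
\end{enumerate}
If $L\le d$, the potential in (ii) can be taken $\frac M\kappa$-strongly convex.
\end{theorem}

Thus the worst-case mixing time of optimally tuned MALA is $\tilde\Theta(\Lambda(L)\psi^{-2}L)$ under a Cheeger inequality and $\tilde\Theta(\Lambda(L)\CL\log\frac1\epsilon)$ under a log-Sobolev inequality. We do not determine the powers of $\Xi$. We also claim no lower bound for the nearly quadratic classes with $C_3<M^{3/2}$ or $C_4<M^2$.

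\subsection{Applications}

\paragraph{Cold starts.}
Let $x_0$ be any point, and let $D=U(x_0)-\min U$. Then $|G(x_0)|^2\le2MD$, and so $\pi(x)\ge e^{-2D-M|x-x_0|^2}\max\pi$. Also, $-\log\max\pi$ is at most the differential entropy of $\pi$, which is at most that of $N(0,\CP I_d)$. Hence $N(x_0,\frac1{2M}I_d)$ is $\beta$-warm with $\log\beta\le2D+\frac d2\log(2eM\CP)$.

Suppose that $D=O(d)$, $\epsilon\ge e^{-d}$ and $C_4=O(M^2d)$. By Theorem \ref{thm:lsi}, MALA mixes from this start in $\tilde O(M\CL\sqrt d\log\frac1\epsilon)$ steps.

\paragraph{Bayesian regression.}
Let $U(x)=F_0(x)+\sum_{i\le r}\varphi_i(\mathsf X_i^\top x)$, with $F_0$ quadratic and possibly nonconvex losses satisfying $|\varphi_i''''|\le1$. Then $C_4\le r$. For polylogarithmic $L$ this gives $\Lambda(L)=\tilde O(Md^{1/3}+(Mr)^{1/3})$, and for all $L\le d$ it gives $\Lambda(L)\le3M\sqrt d+\sqrt r$. The incoherence condition that \cite{MV} use to bound $C_3$ is not needed.

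\paragraph{Strongly logconcave targets.}
Take $C_3=C_4=\infty$ and $7\le L\le d$. The worst-case mixing time at condition number $\kappa\ge C$ is $\tilde\Theta(\kappa\sqrt{dL}\log\frac1\epsilon)$. This fills the range between the results of \cite{WSC} and \cite{LST}.

\section{Technical overview}

\subsection{Proof of the upper bounds}

\paragraph{Averaging over the velocity.}
The position of the chain may lie in a set of measure $e^{-L}$, but its velocity is always fresh. We therefore study $m(x)=\E_v\cE$, and prove that it is small outside a set of measure about $e^{-L}$.

\paragraph{Splitting the gradient.}
On such rare sets $\nx G$ can be as large as $\sqrt L$, which is too large for a direct use of Assumption \ref{as:C}. We write $G$ as a vector of logarithmic $\mathsf X$-norm plus a vector of Euclidean length $O(\sqrt L)$. Assumption \ref{as:C} handles the first part and Assumption \ref{as:M} handles the second.

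\paragraph{Bounding the two errors at different scales.}
The error $\cE_1$ varies at scale $\eta$. Given the midpoint of $x$ and $y$, it is an odd function of the increment, whose law is close to a centred Gaussian. The average of $\cE_2$ varies at scale $M^{-1/2}$. We approximate it both by a divergence and by a slowly varying function. These two properties together force it to be small, with no isoperimetric assumption.

\paragraph{Bounding the mixing time.}
We apply the Poincar\'e or log-Sobolev inequality to a smoothed version of the current density. Andrieu and Power \cite{AP} use smoothing in this way to transfer Poincar\'e inequalities, under a domination hypothesis. Our kernels are only close to Gaussian kernels, and only off a small set. We therefore use a trimmed mean for the variance and a truncation for the entropy.

\subsection{Proof of the lower bounds}
The hard target is a product. One wide coordinate makes small steps slow. Each of the four terms of $\Lambda$ comes from a block of coordinates on which larger steps are almost always rejected.

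\section{Defining the good set}\label{sec:good}

The theorems are invariant under rescaling $x$, so from now on $M=1$. For the upper bounds we append the standard basis vectors to $\mathsf X$. This preserves Assumption \ref{as:C} and gives $|u|\le\sqrt d\,\nx u$. Put
\[
w=\sqrt{\log(4(r+d))},\qquad \mathcal P=\{u:\nx u\le2w\},
\]
and let $\Pi$ be the Euclidean projection onto $\mathcal P$. It is $1$-Lipschitz, and $|\Pi u|\le|u|$. We write $A\lesssim B$ for $A\le Cw^CB$.

\begin{lemma}[splitting the gradient]\label{lem:split}
We have $\int e^{|G|^2/4}\dd\pi\le2^{d/2}$ and $\int e^{|G-\Pi G|^2/8}\dd\pi\le2$.
\end{lemma}

\begin{proof}
We start from the known sub-Gaussian bound on the score \cite{Negrea}. For $\xi\in\R^d$,
\[
\int e^{\langle\xi,G\rangle-|\xi|^2/2}\dd\pi\le\int e^{U(x)-U(x-\xi)}\pi(\mathrm dx)=1 .
\]
Averaging over $\xi\sim N(0,I_d)$ gives the first claim.

Let $\Theta_k$ be the set of sums of $k$ vectors of the form $\pm w\mathsf X_i$. It has at most $2^{-k}e^{kw^2}$ elements. Hence
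\[
Y=\sum_{k\ge0}\sum_{\xi\in\Theta_k}e^{\langle\xi,G\rangle-|\xi|^2/2-kw^2}
\]
has mean at most $2$. For fixed $x$, choose $k$ and $\xi\in\Theta_k$ to maximize $\langle\xi,G\rangle-|\xi|^2-kw^2$. The maximum is nonnegative, so $e^{|\xi|^2/2}\le Y$. Adding $\pm w\mathsf X_i$ to $\xi$ cannot increase the objective, so $w|\langle\mathsf X_i,G-2\xi\rangle|\le2w^2$ for every $i$. Thus $G-2\xi\in\mathcal P$, and $|G-\Pi G|\le2|\xi|$.
\end{proof}

At a point $x$ we abbreviate
\[
g=G(x),\qquad u=\Pi g,\qquad g_1=g-u,\qquad z=x-\tfrac h2g .
\]
The proposal is $y=z+\eta v$. For $p\ge2$, put $\Gamma=\sqrt{d+p}$. Lemma \ref{lem:split} gives
\begin{equation}\label{eq:moments}
\|g\|_{2p}\le C\Gamma,\qquad\|g_1\|_{2p}\le C\sqrt p .
\end{equation}

\begin{definition}
The good set is $\mathcal G=\{x:|g|\le C_0\Gamma,\ |g_1|\le C_0\sqrt p\}$, where the universal constant $C_0$ is chosen so that $\pi(\mathcal G^c)\le e^{-p}/2$.
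\end{definition}

\section{Bounding the mixing time in terms of the energy error}

In this section $h\le1$. For $\lambda\ge1$, let
\[
B_\lambda=\{x:\E_ve^{\lambda|\cE(x,y)|}>4\}.
\]
By reversibility, if $X_0$ has density $f$ with respect to $\pi$, then $X_n$ has density $K^nf$.

\begin{lemma}[variance decay]\label{lem:var}
For $0\le f\le\beta$,
\[
\Var_\pi Kf\le\frac{C\CP}h\big(\Var_\pi f-\Var_\pi Kf+\beta^2\pi(B_{20})\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ equal $0$ on $[0,\frac14]$ and $1$ on $[\frac34,1]$, and be linear in between. Define
\[
F(x)=\int_0^\beta\varphi\big(Q(x,\{f>t\})\big)\dd t,\qquad\sigma(x)^2=\Var_{K(x,\cdot)}f .
\]
Every map $x\mapsto Q(x,A)$ is $\eta^{-1}$-Lipschitz. Hence $F$ is $2\beta/\eta$-Lipschitz, and clearly $|F-Kf|\le\beta$.

If $x\notin B_{20}$, the rejection probability is at most $\E_v|\cE|\le\frac{\log4}{20}<\frac1{10}$. Chebyshev's inequality then gives
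\[
Q\big(x,\{|f-Kf(x)|>3\sigma(x)\}\big)\le\tfrac19+\tfrac1{10}<\tfrac14 .
\]
So the integrand defining $F$ is locally equal to $1$ when $t<Kf-3\sigma$, and locally equal to $0$ when $t>Kf+3\sigma$. By dominated convergence, $|F-Kf|\le3\sigma$ and $|\nabla F|\le12\sigma/\eta$ almost everywhere off $B_{20}$. Now use
\[
\Var_\pi Kf\le2\CP\|\nabla F\|_2^2+2\|F-Kf\|_2^2,\qquad\int\sigma^2\dd\pi=\Var_\pi f-\Var_\pi Kf,
\]
together with $\CP\ge1\ge h$.
\end{proof}

\begin{lemma}[entropy decay]\label{lem:ent}
Let $b\ge2$, $0<\gamma\le\frac1{10}$ and $\lambda=1+\log(1/\gamma)$. Suppose that $\pi(B_\lambda)\le\gamma/b$. Then every density $f\le b$ satisfies
\[
\Ent_\pi f\le\frac{C\CL}h\Big(\Ent_\pi f-\Ent_\pi Kf+\gamma\log\frac b\gamma\Big).
\]
\end{lemma}

\begin{proof}
Put $B=B_\lambda$ and $\tilde f=\gamma+f1_{B^c}$. Then $\|\tilde f-f\|_1\le2\gamma$, and the same holds after applying $K$. On $[0,2b]$ we have $|s\log s-t\log t|\le C(|s-t|+\gamma)\log(b/\gamma)$. Replacing $f$ by $\tilde f$ thus changes both entropies by at most $C\gamma\log(b/\gamma)$, and it suffices to treat $\tilde f$.

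Let $\phi(s,t)=s\log(s/t)-s+t\ge0$, so that $\Ent_\nu\tilde f=\min_{t>0}\int\phi(\tilde f,t)\dd\nu$. Define
\[
D=\int\Ent_{Q(x,\cdot)}\tilde f\ \pi(\mathrm dx)\le\iint\phi\big(\tilde f(y),K\tilde f(x)\big)\,Q(x,\mathrm dy)\pi(\mathrm dx).
\]

\emph{Upper bound on $D$.} On $\{\cE\le1\}$ we have $Q\le eK$, so this region contributes at most $e(\Ent_\pi\tilde f-\Ent_\pi K\tilde f)$. On $\{\cE>1\}$ we bound the integrand by $\tilde f(y)\log(2b/\gamma)+K\tilde f(x)$. Off $B$ we have $\E_v[e^{|\cE|}1_{|\cE|>1}]\le4\gamma$. Hence $K\tilde f(x)$ contributes at most $8\gamma+2b\pi(B)\le10\gamma$. Also, by the definition and antisymmetry of $\cE$,
\[
\iint_{\cE>1}\tilde f(y)\,Q(x,\mathrm dy)\pi(\mathrm dx)\le\gamma+\int_{B^c}f(y)\int_{\cE(y,x)<-1}e^{-\cE(y,x)}Q(y,\mathrm dx)\,\pi(\mathrm dy)\le5\gamma .
\]
Therefore $D\le e(\Ent_\pi\tilde f-\Ent_\pi K\tilde f)+C\gamma\log(b/\gamma)$.

\emph{Lower bound on $D$.} The function $F=Q\tilde f$ has gradient $\eta^{-1}(I-\frac h2H)\E_v[v\tilde f(y)]$. By Fact (F2) of the appendix, $|\nabla F|^2/F\le\frac9{2h}\Ent_{Q(x,\cdot)}\tilde f$. The chain rule for entropy and the log-Sobolev inequality give
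\[
\Ent_{\pi Q}\tilde f=D+\Ent_\pi F\le C\CL D/h .
\]
By \eqref{eq:rho} and Jensen's inequality, the density of $\pi Q$ lies in $[\frac14,4]$ off $B$. Hence $t=\int\tilde f\dd(\pi Q)$ lies in $[\gamma,5]$, and
\[
\Ent_\pi\tilde f\le\int\phi(\tilde f,t)\dd\pi\le4\Ent_{\pi Q}\tilde f+5\pi(B).
\]
Combining these estimates proves the lemma.
\end{proof}

\section{Proof of the main theorems for sampling}

The following estimate uses no isoperimetric assumption.

\begin{proposition}[energy error]\label{prop}
Let $p\ge2$ and $\lambda\ge1$. If $h\Lambda(p)\le(Cw\lambda)^{-C}$, then $\pi(B_\lambda)\le e^{-p}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:lsi}]
Write $h=t/\Lambda(L)$ and $s=\Xi+\log(1/t)$. Let $N=C\kappa/h$ be the factor in Lemma \ref{lem:var} or Lemma \ref{lem:ent}. Since $\Lambda(L)\le C(d+L)$, we have $\log(NL)\le Cs$. For $p\ge L$ we have $\Lambda(p)\le\sqrt{p/L}\,\Lambda(L)$. If $t\le(C'\Xi)^{-C'}$ for a large enough constant $C'$, Proposition \ref{prop} therefore applies whenever $L\le p\le CsL$ and $\lambda\le Cs$.

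For Theorem \ref{thm:main}, take $\lambda=20$ and $p=2L+\log N$. Iterating Lemma \ref{lem:var} from a density $f\le\beta$ gives
\[
\Var_\pi K^nf\le e^{-n/(N+1)}\beta+N\beta^2e^{-p}\le2\epsilon^2\qquad\text{for }n\ge2(N+1)L .
\]
The total variation distance is then at most $\epsilon$.

For Theorem \ref{thm:lsi}, take $b=e^L$, $\gamma=(CNL)^{-2}$ and $p=\log(b/\gamma)$. For every density $f\le b$, Lemma \ref{lem:ent} gives
\[
\Ent_\pi K^nf\le e^{-n/N}L+N\gamma\log(b/\gamma).
\]
This is at most $\frac1{32}$ at some time $n_0\le CN\log L$. By Pinsker's inequality, every $b$-warm start is within $\frac18$ of $\pi$ at time $n_0$. Now let $f\le\beta$ be a density at distance $\epsilon'\ge\epsilon$ from $\pi$. Both $(f-1)_+/\epsilon'$ and $(f-1)_-/\epsilon'$ are densities bounded by $b$. So $K^{n_0}f$ is at distance at most $\epsilon'/4$. Repeating this $\lceil\log(1/\epsilon)\rceil$ times finishes the proof.
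\end{proof}

The rest of this section proves Proposition \ref{prop}.

\subsection{Consequences of the regularity conditions}

We first show that the fourth-order condition implies a third-order one. The proof uses the classical dyadic argument for Zygmund-class functions.

\begin{lemma}\label{lem:43}
If $C_4<\infty$, the third-order condition holds with constant $C\sqrt{C_4}\log(2d)$.
\end{lemma}

\begin{proof}
Fix $x$ and vectors $\xi,e$ with $\nx\xi=|e|=1$. Let $b(t)=\xi^\top H(x+te)\xi$ and $D(t)=(b(t)-b(0))/t$. Then $|b|\le d$, and $|b''|\le CC_4$ by polarization. For $t>0$, the function
\[
\chi(s)=U(x+s\xi+2te)-2U(x+s\xi+te)+U(x+s\xi)
\]
satisfies $|\chi|\le t^2$ and $|\chi''''|\le4C_4$. Comparing $\chi''(0)$ with a second difference of step $s$ gives $|\chi''(0)|\le4t^2/s^2+C_4s^2/3$. Take $s^2=t/\sqrt{C_4}$. Since $\chi''(0)=2t(D(2t)-D(t))$, we get $|D(2t)-D(t)|\le3\sqrt{C_4}$.

At $t_0=C_4^{-1/2}$ we have $|b'(0)-D(t_0)|\le C\sqrt{C_4}$. If $2^k\ge d$, then $|D(2^kt_0)|\le2\sqrt{C_4}$. Summing over the intermediate scales gives $|\nabla^3U(x)[\xi,\xi,e]|\le C\sqrt{C_4}\log(2d)$. Finally, polarize in $\xi$.
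\end{proof}

Put $\theta=h\Lambda(p)$ and $\ell=\min\{p,d\}$. By the hypothesis of Proposition \ref{prop}, each quantity shown below to be $\lesssim\theta$ is at most $c/\lambda$, with $c$ as small as we need. The first three terms of $\Lambda$ give
\begin{equation}\label{eq:base}
h\le\theta,\qquad h\sqrt p\le\theta,\qquad h^{3/2}\Gamma\le2\theta,\qquad h^2\sqrt p\,\Gamma\le2\theta .
\end{equation}
From now on, $C_3$ denotes the smaller of the original constant and the one from Lemma \ref{lem:43}. Because $h\Lambda_*(p)\le\theta$, one of three cases holds:
\begin{itemize}
\item[(A)] $h\sqrt{d\ell}\le\theta$;
\item[(B)] (A) fails, and $C_3h^{3/2}\sqrt\ell\lesssim\theta$;
\item[(C)] $C_4h^2\le\theta$ and $C_3h\lesssim\theta$.
\end{itemize}
In cases (B) and (C),
\begin{equation}\label{eq:base2}
h^{3/2}(\Gamma+C_3)\lesssim\theta,\qquad h^2\sqrt p\,(\Gamma+C_3)\lesssim\theta .
\end{equation}
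Only case (B) with $p>d$ needs comment. There $hd>\theta$, so $C_3h\lesssim\theta/\sqrt{hd}\le1$, and we use $h\sqrt p\le\theta$.

We will use two consequences of the third-order condition. If $\delta=\delta'+\delta''$ and $|s|\le1$, then for all $x$,
\begin{equation}\label{eq:two}
|(H(x+s\delta)-H(x))\delta|\le2|\delta''|+C_3\nx{\delta'}\big(\nx{\delta'}+|\delta''|\big).
\end{equation}
To see this, apply Assumption \ref{as:M} to the product with $\delta''$ and Assumption \ref{as:C} to the product with $\delta'$. Next, for a matrix $A$ with $|A|\le2$, Fact (F3) gives
\begin{equation}\label{eq:trace}
\Big|\sum_i\nabla^3U[e_i,Ae_i,\cdot\,]\Big|=\big|\E_v\nabla^3U[v,Av,\cdot\,]\big|\lesssim C_3 .
\end{equation}
In particular, $|\nabla\Delta U|\lesssim C_3$.

\subsection{Bounding the fluctuations due to the velocity}

Let $m_i(x)=\E_v\cE_i(x,y)$ and $m=m_1+m_2$.

\begin{lemma}\label{lem:fluct}
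For $x\in\mathcal G$, we have $\Var_v\cE_i\lesssim\theta^2$ for $i=1,2$, and $\E_ve^{\lambda|\cE-m|}\le3$.
\end{lemma}

\begin{proof}
Let $Z=c(1+|v-\Pi v|+|v|/\sqrt d)$. Lemma \ref{lem:split}, applied to the standard Gaussian, gives $\E_ve^{Z^2}\le2$ for small $c$. By Fact (F1) and Jensen's inequality, it suffices to show that $|\nabla_v\cE_i|\lesssim\theta Z$. We have
\[
\nabla_v\cE_1=\frac\eta2\int_0^1\big(H(x+s\delta)-H(y)\big)\delta\dd s,\qquad\nabla_v\cE_2=\frac{h^{3/2}}4H(y)G(y).
\]
The second has norm at most $h^{3/2}|g|+h^2|v|\lesssim\theta Z$. In case (A), the first has norm at most $\eta|\delta|\le h|v|+h^{3/2}|g|\lesssim\theta Z$. In the other cases, apply \eqref{eq:two} with $\delta'=\eta\Pi v-\frac h2u$, for which $\nx{\delta'}\le3w\eta$. Using \eqref{eq:base} and \eqref{eq:base2},
\[
|\nabla_v\cE_1|\lesssim C_3h^{3/2}+(\eta+C_3h)\big(\eta|v-\Pi v|+h\sqrt p\big)\lesssim\theta Z.\qedhere
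\]
\end{proof}

\subsection{Bounding the error by conditioning on the midpoint}

\begin{lemma}\label{lem:mid}
Let $p\le d$. For all $x\in\mathcal G$ outside a set of measure $e^{-p}/4$, we have $|m|\lesssim\theta$ in case (A), and $|m_1|\lesssim\theta$ in case (B).
\end{lemma}

\begin{proof}
Let $\cE_*=\cE$ in case (A) and $\cE_*=\cE_1$ in case (B). Draw $x\sim\pi$ and $y\sim Q(x,\cdot)$. We use the coordinates $\bar x=(x+y)/2$ and $\delta=y-x$. Let $\nu_{\bar x}$ be the centred Gaussian with precision matrix $h^{-1}I-\frac14H(\bar x)$. Its covariance is at most $2hI$. Define the convex set
\[
\mathcal R=\{\delta:\ |\delta|\le C_1\eta\sqrt d,\ \ \mathrm{dist}(\delta,C_1\eta\mathcal P)\le C_1h\sqrt p\}.
\]
Choose $C_1$ so large that $\nu_{\bar x}(\mathcal R)\ge\frac12$, and that $\delta=\eta v-\frac h2u-\frac h2g_1$ lies in $\mathcal R$ with probability at least $\frac34$ for every $x\in\mathcal G$. If $x\in\mathcal G$ and $\delta\in\mathcal R$, then $|G(\bar x)|\le C_2\sqrt d$. Fix any $\bar x$ that satisfies this last bound.

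\emph{The conditional law of $\delta$.} Given $\bar x$, the negative log-density of $\delta$ is, up to a constant,
\[
\frac{|\delta|^2}{2h}+U(x)+\frac12\langle\delta,G(x)\rangle+\frac h8|G(x)|^2,\qquad x=\bar x-\frac\delta2 .
\]
Its gradient in $\delta$ is $\delta/h-\frac14H(x)\delta-\frac h8H(x)G(x)$. So the conditional law is proportional to $e^f\nu_{\bar x}$, where
\[
\nabla f=\tfrac14\big(H(x)-H(\bar x)\big)\delta+\tfrac h8H(x)G(x).
\]
On $\mathcal R$, the second term is $\lesssim h\sqrt d$. The first is $\lesssim\eta\sqrt d$ in case (A). In case (B) it is $\lesssim\rho:=h\sqrt p+C_3\eta(\eta+h\sqrt p)$, by \eqref{eq:two}. In both cases $\eta|\nabla f|\lesssim\theta$ on $\mathcal R$.

Extend $f|_{\mathcal R}$ to an $\eta^{-1}$-Lipschitz function on $\R^d$, subtract its $\nu_{\bar x}$-mean, and call the result $\bar f$. Fact (F1) gives $\int e^{2|\bar f|}\dd\nu_{\bar x}\le C$. Jensen's inequality then gives $\int_{\mathcal R}e^{\bar f}\dd\nu_{\bar x}\ge c$. By Cauchy--Schwarz, for every set $S$,
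\begin{equation}\label{eq:transfer}
\mathbb P(\delta\in\mathcal R\cap S\mid\bar x)\le\frac{\int_Se^{\bar f}\dd\nu_{\bar x}}{\int_{\mathcal R}e^{\bar f}\dd\nu_{\bar x}}\le C\,\nu_{\bar x}(S)^{1/2}.
\end{equation}

\emph{Approximation by an odd Lipschitz function.} For fixed $\bar x$, both errors are odd in $\delta$, and
\[
\nabla_\delta\cE_1=-\tfrac14\big(H(y)-H(x)\big)\delta,\qquad\nabla_\delta\cE_2=\tfrac h8\big(H(x)G(x)+H(y)G(y)\big).
\]
In case (A), let $T(\delta)$ be the value of $\cE$ at the projection of $\delta$ onto the ball of radius $C_1\eta\sqrt d$. Then $T=\cE$ on $\mathcal R$, and $\mathrm{Lip}(T)\lesssim\eta\sqrt d$.

In case (B), let $T(\delta)$ be the value of $\cE_1$ at the projection of $\delta$ onto $C_1\eta\mathcal P$. Then $\mathrm{Lip}(T)\lesssim C_3h$. For $\delta\in\mathcal R$, apply \eqref{eq:two} along the segment from $\delta$ to its projection. This gives
\[
|\cE_1-T|\lesssim h\sqrt p\,\rho=h^2p+C_3h^2\sqrt p+(C_3h^{3/2}\sqrt p)(h\sqrt p)\lesssim\theta .
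\]

In both cases $T$ has $\nu_{\bar x}$-mean zero and $\eta\sqrt p\,\mathrm{Lip}(T)\lesssim\theta$. Gaussian concentration and \eqref{eq:transfer} give a number $\theta'\lesssim\theta$ such that
\[
\mathbb P\big(|G(\bar x)|\le C_2\sqrt d,\ \delta\in\mathcal R,\ |\cE_*|>\theta'\big)\le e^{-p}/8 .
\]
By Markov's inequality, the probability of this event given $x$ is at most $\frac12$ outside a set of measure $e^{-p}/4$. For the remaining $x\in\mathcal G$ we have $\mathbb P_v(|\cE_*|\le\theta')\ge\frac14$. Hence $|\E_v\cE_*|\le\theta'+2(\Var_v\cE_*)^{1/2}\lesssim\theta$, by Lemma \ref{lem:fluct}.
\end{proof}

\subsection{Bounding the averaged error by integration by parts}

For a vector field $F$, let $\nabla^*F=\langle G,F\rangle-\dv F$. The next lemma conditions on a noisy observation, as in the proximal sampler \cite{RGO}.

\begin{lemma}\label{lem:div}
Let $F$ be a $C^1$ vector field and $f$ a locally Lipschitz function. Suppose that they and their derivatives grow at most polynomially. Then
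\[
\|\nabla^*F\|_p\le2\|\nabla^*F-f\|_p+C\sqrt p\,\big(\|F\|_p+\|\nabla f\|_p\big).
\]
\end{lemma}

\begin{proof}
Let $X\sim\pi$ and $Y=X+v/\sqrt2$, with $v$ independent of $X$. Given $Y$, the law of $X$ has the $1$-strongly convex potential $U(x)+|x-Y|^2$. By Fact (F1), $f(X)-\E[f(X)\mid Y]$ has $L^p$ norm at most $C\sqrt p\,\|\nabla f\|_p$.

Integration by parts under the conditional law gives
\[
\E[\nabla^*F(X)\mid Y]=\sqrt2\,\E[\langle v,F(X)\rangle\mid Y].
\]
By Jensen's inequality and independence, this has $L^p$ norm at most $C\sqrt p\,\|F\|_p$. The triangle inequality finishes the proof.
\end{proof}

For the rest of this subsection we are in case (B) or (C). Define
\[
J(z)=\E_v[G(z+\eta v)-G(z)],\quad V(z)=\E_v|G(z+\eta v)-G(z)|^2,\quad a(z)=\E_v\cE_1(z,z+\eta v).
\]
Direct expansion shows that
\[
\cE_1(x,y)-\cE_1(x,z)-\cE_1(z,y)=-\tfrac12\langle G(y)-G(z),z-x\rangle-\tfrac12\langle G(x)-G(z),y-z\rangle .
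\]
Taking expectations here and in the definition of $\cE_2$ gives
\begin{align}
m_1&=\cE_1(x,z)+a(z)+\tfrac h4\langle g,J(z)\rangle,\label{eq:m1}\\
m_2&=\tfrac h8\big(|G(z)|^2-|g|^2\big)+\tfrac h4\langle G(z),J(z)\rangle+\tfrac h8V(z).\label{eq:m2}
\end{align}
The vector $G(y)-G(z)$ equals $\eta H(z)v$ plus a remainder of norm at most $C_3h\nx v^2$. It follows that
\begin{equation}\label{eq:JV}
|J|\lesssim C_3h,\qquad|\nabla J\,u|\lesssim C_3\eta,\qquad|\nabla V|\lesssim C_3h .
\end{equation}
For the second bound, use $\nabla J=\E_v[H(y)-H(z)]$ and $\nx u\le2w$. For the third, use $\nabla V=2\E_v[(H(y)-H(z))(G(y)-G(z))]$, and apply Assumption \ref{as:C} to $\eta H(z)v$ and Assumption \ref{as:M} to the remainder.

Taylor expansion in \eqref{eq:E1} gives
\begin{equation}\label{eq:a}
|a|\lesssim\min\{C_3h^{3/2}\sqrt d,\ C_4h^2\}.
\end{equation}
The second bound holds because the term that is cubic in $v$ has mean zero.

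\begin{lemma}\label{lem:avg}
In case (B) with $p\le d$, we have $\|m_2\|_p\lesssim\theta$. In case (C), we have $\|m_1\|_p+\|m_2\|_p\lesssim\theta$.
\end{lemma}

\begin{proof}
Write $f\simeq f'$ if $\|f-f'\|_p\lesssim\theta$, and call $f$ \emph{slow} if $\sqrt p\,\|\nabla f\|_p\lesssim\theta$. By \eqref{eq:moments}, \eqref{eq:base2} and Cauchy--Schwarz,
\begin{equation}\label{eq:negl}
h^2(|g|+C_3)(1+|g_1|)\simeq0,\qquad h^3(|g|+C_3+\sqrt d)^2\simeq0 .
\end{equation}
Likewise, $f$ is slow whenever $|\nabla f|\lesssim h^2(|g|+C_3)$.

\emph{Step 1: $m_2$ is close to a divergence.} Let $\Phi=\frac h8|G|^2$ and $x_s=x-\frac s2g+\sqrt s\,v$. Put $F_s(x)=\E_v\nabla\Phi(x_s)$, so that $|F_s|\le h(|g|+\sqrt d)$ for $s\le h$. Differentiating $\E_v\Phi(x_s)$ in $s$ gives
\[
m_2=\frac12\int_0^h\big(\E_v\Delta\Phi(x_s)-\langle g,F_s\rangle\big)\dd s .
\]
Let $A_s=(I-\frac s2H(x))^{-1}$. The Jacobian of $F_s$ is $\E_v\nabla^2\Phi(x_s)A_s^{-1}$, and so
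\[
\dv(A_sF_s)=\E_v\Delta\Phi(x_s)+\frac s2\sum_i\nabla^3U(x)[e_i,A_se_i,A_sF_s].
\]
Set $F=-\frac12\int_0^hA_sF_s\dd s$. Using \eqref{eq:trace} and $|A_s-I|\le h$, we get
\[
|m_2-\nabla^*F|\lesssim h^3(|g|+C_3)(|g|+\sqrt d),\qquad\sqrt p\,\|F\|_p\lesssim h^2\sqrt p\,\Gamma\lesssim\theta .
\]
In particular $m_2\simeq\nabla^*F$. By Lemma \ref{lem:div}, if $m_2\simeq f$ for some slow $f$, then $m_2\simeq0$.

\emph{Step 2: replacing $g$ by $u$.} Let $\bar H$ be the average of $H$ over the segment $[x,z]$. Then $G(z)=g-\frac h2\bar Hg$, and
\[
|g^\top\bar Hg-u^\top H(x)u|\le2|g||g_1|+C_3\nx u^2\,h|g| .
\]
Substituting into \eqref{eq:m2}, and using \eqref{eq:JV} and \eqref{eq:negl}, gives $m_2\simeq f_0+q$, where
\[
f_0=\tfrac h8V(z)-\tfrac{h^2}8u^\top H(x)u,\qquad q=\tfrac h4\langle u,J(z)\rangle .
\]
The maps $x\mapsto u$ and $x\mapsto z$ are $2$-Lipschitz. By \eqref{eq:JV} and Assumption \ref{as:C},
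\[
|\nabla f_0|\lesssim h^2(|g|+C_3),\qquad|\nabla q|\lesssim C_3h^{3/2}.
\]
So $f_0$ is slow. In case (B) with $p\le d$, the function $q$ is slow too, which proves the first claim.

\emph{Step 3: smoothing $q$ in case (C).} Define
\[
\tilde q=\tfrac{h^2}8\E_v\langle u,\nabla\Delta U(x+v)\rangle=\tfrac{h^2}8\E_v\big[u^\top H(x+v)v\big].
\]
The two forms agree by Gaussian integration by parts. Differentiate the first form with respect to $u$, and the second with respect to the argument of $H$. This gives $|\nabla\tilde q|\lesssim C_3h^2$, so $\tilde q$ is slow.

Polarizing the fourth-order condition gives $|\Delta^2U|\lesssim C_4$ and
\begin{equation}\label{eq:C4}
|\langle u,\nabla\Delta U(x')-\nabla\Delta U(x'')\rangle|\lesssim C_4\nx{x'-x''}\qquad\text{for all }x',x''.
\end{equation}
By the heat equation, $q=\frac h8\int_0^h\E_v\langle u,\nabla\Delta U(z+\sqrt s\,v)\rangle\dd s$. So \eqref{eq:C4} gives $|q-\tilde q|\lesssim C_4h^2(1+h|g_1|)$, and $q\simeq\tilde q$. Hence $m_2\simeq f_0+\tilde q$, and Step 1 gives $m_2\simeq0$.

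\emph{Step 4: $m_1$ in case (C).} The field $F'=\frac{h^2}8\nabla\Delta U$ satisfies $\sqrt p\,|F'|\lesssim\theta$. By \eqref{eq:C4},
\[
|\nabla^*F'-\tilde q|\lesssim C_3h^2|g_1|+C_4h^2 .
\]
Lemma \ref{lem:div} now gives $\tilde q\simeq0$. Therefore $\frac h4\langle g,J(z)\rangle\simeq q\simeq0$. Next, use \eqref{eq:E1} and \eqref{eq:two} with $\delta'=-\frac h2u$ and $\delta''=-\frac h2g_1$. Since $C_3h\lesssim1$, they give $|\cE_1(x,z)|\lesssim h^2|g|(1+|g_1|)$. Together with \eqref{eq:a}, this bounds every term of \eqref{eq:m1}.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Proposition \ref{prop}]
We claim that $|m|\lesssim\theta$ on $\mathcal G$, outside a set of measure $e^{-p}/2$. Markov's inequality gives $\pi(|f|>2e\|f\|_p)\le e^{-p}/4$ for any $f$. So Lemmas \ref{lem:mid} and \ref{lem:avg} prove the claim in case (C), and in cases (A) and (B) when $p\le d$.

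Now let $p>d$ and $x\in\mathcal G$, so that $|g|\le C\sqrt p$. In case (A), the bound $|\cE|\le C(|\delta|^2+h^2|g|^2)$ gives $|m|\le C(hd+h^2p)\le C\theta$. In case (B), equations \eqref{eq:m1}--\eqref{eq:a} and $V\le hd$ give
\[
|m|\lesssim h^2p+C_3h^2\sqrt p+C_3h^{3/2}\sqrt d\lesssim\theta .
\]
This proves the claim. By Lemma \ref{lem:fluct}, $\E_ve^{\lambda|\cE|}\le3e^{\lambda|m|}\le4$ outside a set of measure $e^{-p}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We take $M=1$ and $C_3,C_4,\kappa\ge1$. We construct potentials whose constants exceed these values by at most a universal factor. This suffices: we may first divide the given parameters by universal constants and rescale, which changes $\Lambda$ only by a constant factor.

Write $\Lambda=\Lambda(L)$, $\Lambda_*=\Lambda_*(L)$, $\ell=\min\{L,d\}$ and $\bar h=\min\{h,1\}$. Put $\lambda=C'\Xi$, where the large constant $C'$ is fixed at the end.

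\subsection{The target}
Let $U(x)=\sum_iV_i(x_i)$, with the following blocks of coordinates.
\begin{enumerate}
\item \emph{A wide coordinate.} For (i), take $V_1(x)=W_1(x/\sqrt\kappa)$, where $W_1$ is smooth, even and convex, and equals $|t|$ for $|t|\ge1$. For (ii), take $V_1(x)=x^2/(2\kappa)$.
\item \emph{A coordinate with a concave stretch.} Take $V_2(x)=R^2W_2(x/R)$, where $R^2=\max\{1,c_1L\}$ for a small constant $c_1$. Here $W_2$ is a fixed smooth even function with $W_2(0)=0$ and bounded derivatives of orders $2$, $3$ and $4$. It satisfies $W_2'(t)\ge t/10$ for $t\ge0$, and $W_2'(t)=10-t$ on $[1,9]$.
\item \emph{An oscillating block.} It has $k=\lceil\frac15\max\{\ell,\Lambda_*^2/\ell\}\rceil\le\lceil d/5\rceil$ coordinates, each with potential $x^2/2-a\cos(\omega x)$. Here $\omega^2=\Lambda_*/\lambda$. We set $a=\lambda/(5\sqrt{k\ell})$ if $\omega\ge1$, and $a=0$ otherwise.
\item \emph{A Gaussian block.} The remaining coordinates, at least $d/4$ of them, have potential $x^2/2$.
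\end{enumerate}

For a product target, Assumption \ref{as:C} holds with $\mathsf X=I_d$ and constants $(\sum_i\sup|V_i'''|^2)^{1/2}$ and $\sum_i\sup|V_i''''|$. The first two coordinates contribute $O(1)$. For the oscillating block, the definitions of $k$ and $\Lambda_*$ give
\[
a\le a\omega^2\le\tfrac12,\qquad a\omega^3\sqrt k\le\frac{\Lambda_*^{3/2}}{\sqrt\ell}\le C_3,\qquad a\omega^4k\le C\Big(\Lambda_*^2+\frac{\Lambda_*^3}\ell\Big)\le CC_4 .
\]
For $x\ge0$ we have $x/10\le V_2'(x)\le Cx$. Hence
\[
e^{-C(1+x^2)}\le\int_x^\infty e^{-V_2}\le\frac{Ce^{-V_2(x)}}{1+x},\qquad\int_0^xe^{V_2}\le\frac{Ce^{V_2(x)}}{1+x}.
\]
By Fact (F4), the second coordinate has $\psi\ge c$ and $\CL\le C$. Every other coordinate is a bounded perturbation of a Gaussian or a two-sided exponential law. So $\psi^{-2}\le C\kappa$ in (i), and $\CL\le C\kappa$ in (ii).

\subsection{Small step sizes}

Write $\pi_A$ for $\pi$ conditioned on $A$.

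\begin{lemma}\label{lem:start}
If $\pi(A)\ge8e^{-L}$ and $\|\pi_AK^n-\pi\|_{\mathrm{TV}}>\frac14$, then $\tau>n$.
\end{lemma}

\begin{proof}
The law $(1-4\epsilon)\pi+4\epsilon\pi_A$ has density at most $1+\beta/2\le\beta$. Its distance from $\pi$ at time $n$ exceeds $\epsilon$.
\end{proof}

\begin{lemma}\label{lem:small}
In (i), $\tau\ge c\kappa L/h$. In (ii), $\tau\ge c\kappa\log(1/\epsilon)/h$ provided that $h\le\kappa/6$.
\end{lemma}

\begin{proof}
(i) Let $D=(L-3)\sqrt\kappa$ and $A=\{x_1\ge D\}$. Since $4/e\le\int e^{-W_1}\le2$, we have $\pi(A)\ge8e^{-L}$ and $\pi(x_1\ge D/2)<\frac14$.

Consider the auxiliary chain in which $V_1$ is replaced by the linear function $x/\sqrt\kappa$. Its first coordinate has zero energy error. The acceptance decisions are therefore independent of that coordinate's proposed increments $\eta v_j-h/(2\sqrt\kappa)$. Condition on the decisions, and let $n\le c\kappa L/h$.

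The total drift over $n$ steps is at most $D/8$. By Kolmogorov's and Chebyshev's inequalities, all partial sums of the accepted $\eta v_j$, and all single terms $\eta v_j$, are at most $D/8$ in absolute value with probability at least $1-128nh/D^2\ge\frac34$. On this event, and starting from $A$, every proposal has $x_1\ge D/2\ge\sqrt\kappa$. The auxiliary chain then coincides with the true chain. Now apply Lemma \ref{lem:start}.

(ii) The function $f=\sin(x_1/\sqrt\kappa)$ has mean zero and $\|f\|_2^2>0.4$. Also
\[
\langle f,(I-K)f\rangle_\pi\le\frac1{2\kappa}\Big(h+\frac{h^2}{4\kappa}\Big)\le\frac h\kappa .
\]
For even $n$, the spectral theorem and Jensen's inequality give $\langle f,K^nf\rangle_\pi\ge0.4(1-3h/\kappa)^n$. So the $2$-warm start $(1+f)\pi$ is at distance at least $0.2e^{-6hn/\kappa}$ from $\pi$ at time $n$.
\end{proof}

\subsection{Large step sizes}

Consider a block of coordinates with marginal $\nu$. A \emph{trap of depth $D$} is a law $\mu$ on that block with two properties. First, $\int(\mathrm d\mu/\mathrm d\nu)^2\dd\nu\le e^{L/2}$. Second, MALA run on that block alone and started from $\mu$ accepts its first proposal with probability at most $3e^{-D}$.

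\begin{lemma}\label{lem:trap}
If there is a trap of depth $D$, then $\tau\ge e^D/12$.
\end{lemma}

\begin{proof}
Extend $\mu$ by drawing the other coordinates independently from their marginals. The energy error is a sum over coordinates. The part $\cE'$ due to the other coordinates satisfies $\E e^{-\cE'}=1$, by \eqref{eq:rho}. Since $t\mapsto\min\{1,t\}$ is concave, the full chain also accepts with probability at most $3e^{-D}$.

The set of points with acceptance probability at most $6e^{-D}$ thus has $\mu$-measure at least $\frac12$. By Cauchy--Schwarz, its $\pi$-measure is at least $\frac14e^{-L/2}\ge8e^{-L}$. Choose a subset $A$ of measure exactly $8e^{-L}<\frac1{100}$. For $n\le e^D/12$, a chain started in $A$ has not moved with probability at least $\frac12$. Now apply Lemma \ref{lem:start}.
\end{proof}

\begin{lemma}\label{lem:tilt}
Consider $j$ coordinates with a common marginal $\nu$ and one-dimensional proposal $Q$. Suppose that $|f|\le1$ and $\sigma=\nu(f)-\nu Q(f)>0$. Then there is a trap of depth $\frac\sigma2\sqrt{j\min\{j,L\}}$.
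\end{lemma}

\begin{proof}
Let $t=\frac12\sqrt{\min\{j,L\}/j}$, and let $\mu$ be the product of $j$ copies of $(1+t(f-\nu(f)))\nu$. The second moment of its density is at most $(1+t^2)^j\le e^{L/4}$. By \eqref{eq:rho}, the acceptance probability is at most $\E e^{-\cE}=(1-t\sigma)^j$.
\end{proof}

\begin{lemma}\label{lem:traps}
There are traps of each of the following depths:
\begin{itemize}
\item[(a)] $c\bar h^3d$;
\item[(b)] $c\bar h^2\sqrt{d\ell}$;
\item[(c)] $c\bar h^2L$ if $h\le6$, and $chL$ if $h\ge6$;
\item[(d)] $c\lambda$, if $\bar h\Lambda_*\ge\lambda^3/4$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use the Gaussian block with $\mu=\nu$, and bound the acceptance probability by $e^{-\cE/2}$. A two-dimensional Gaussian integral gives $\E e^{-\cE/2}=(1+h^3/64)^{-1/2}$ for each coordinate.

(b) For a Gaussian coordinate, $\nu Q=N(0,1+h^2/4)$. Apply Lemma \ref{lem:tilt} with $f=\cos$, for which $\sigma=e^{-1/2}(1-e^{-h^2/8})\ge c\bar h^2$.

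(c) Let $h\le6$. Traps of depth at most $1$ always exist, so we may assume that $R^2=c_1L$. Condition the second coordinate on $[8R,9R]$. This event has probability at least $e^{-CR^2}\ge e^{-L/2}$. On it, $g=10R-x\in[R,2R]$. If $|v|\le\eta R/12$, then $\frac5{12}hg\le x-y\le\frac7{12}hg$, and so $y\in[R,9R]$. Since $V_2$ is quadratic on that interval,
\[
\cE=\cE_2=\tfrac h8\big((g+x-y)^2-g^2\big)\ge h^2R^2/10 .
\]
The acceptance probability is therefore at most $e^{-h^2R^2/10}+2e^{-hR^2/288}$.

Let $h\ge6$. Condition one Gaussian coordinate on $|x|\ge R$, which has probability at least $e^{-L/2}$. If $|v|\le\eta R/12$, then $|y|\ge h|x|/4\ge\frac32|x|$. Hence $\cE=\frac h8(y^2-x^2)\ge hR^2/8$, and we conclude in the same way.

(d) Here $\omega\ge1$ and $\omega^2h\ge\lambda^2/4$. Take $f=\cos(\omega x)$ on the oscillating block. The mean $\nu(f)$ is positive at amplitude zero. Its derivative in the amplitude is $\Var_\nu f\ge c$, so $\nu(f)\ge ca$. On the other hand, the proposal noise gives $|\nu Q(f)|\le e^{-\omega^2h/2}\le e^{-\lambda^2/8}$. Since $a\ge1/(5d)$, we get $\sigma\ge ca/2$ when $C'$ is large. As $k\ge\ell/5$, Lemma \ref{lem:tilt} gives depth at least a constant times $a\sqrt{k\ell}=\lambda/5$.
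\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $h_0=\lambda^4/\Lambda$. For $h\le h_0$, Lemma \ref{lem:small} gives the result, except possibly in (ii) when $h_0>\kappa/6$. In that case $\kappa\Lambda\le6\lambda^4$ and $\log(1/\epsilon)\le\Lambda^2\le36\lambda^8$, so the claimed bound follows from $\tau\ge1$.

For $h>h_0$ we find a trap of depth $c\lambda$. If $h\ge\lambda$, use Lemma \ref{lem:traps}(c). Otherwise $\bar h\Lambda\ge\lambda^3$. One of the numbers $d^{1/3}$, $(d\ell)^{1/4}$, $L^{1/2}$ and $\Lambda_*$ is at least $\Lambda/4$, and we use the corresponding part of Lemma \ref{lem:traps}. The constant $c$ does not depend on $C'$. For large $C'$, Lemma \ref{lem:trap} therefore gives $\tau\ge e^{c\lambda}/12\ge\kappa\Lambda L$.

Finally, if $L\le d$, then $L^{1/2}\le(d\ell)^{1/4}$ and the concave stretch is never needed. Replacing $V_2$ by $x^2/2$ makes the potential in (ii) strongly convex with constant $\min\{\frac12,\frac1\kappa\}$.
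\end{proof}

\appendix
\section{Standard inequalities}

\begin{itemize}
\item[(F1)] For locally Lipschitz $f$ and $v\sim N(0,I_d)$, the Maurey--Pisier inequality \cite{Pisier} gives
\[
\E e^{t(f-\E f)}\le\E e^{2t^2|\nabla f|^2},\qquad\E|f-\E f|^p\le(C\sqrt p)^p\,\E|\nabla f|^p\quad(p\ge2).
\]
By Caffarelli's contraction theorem \cite{Caf}, both inequalities hold for every law with a $1$-strongly convex potential.

\item[(F2)] For bounded $f\ge0$, $|\E[vf(v)]|^2\le2\,\E f\cdot\Ent f$. This follows from the variational formula for entropy, applied to linear functions.

\item[(F3)] For fixed $j$ and any matrix $A$, $\E\nx{Av}^j\le(C_jw|A|)^j$. This follows from a union bound over the columns of $\mathsf X$.

\item[(F4)] For a positive, continuous, even density $\nu$ on $\R$,
\[
\psi^{-1}=\sup_{x\ge0}\frac{\nu[x,\infty)}{\nu(x)},\qquad\CL\le C\sup_{x\ge0}\ \nu[x,\infty)\log\frac1{\nu[x,\infty)}\int_0^x\frac{\mathrm dt}{\nu(t)};
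\]
see \cite{BH} and \cite{BG}. A product measure has $\psi\ge c\min_i\psi_i$ \cite{BH}, and its log-Sobolev constant is the largest among its factors \cite{BGL}. Changing a potential by a function bounded by $1$ changes $\psi$ and $\CL$ by at most a constant factor.
\end{itemize}

\end{document}
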